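# Polynomial gaps for locally checkable problems: beyond trees, beyond LOCAL, and where they stop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang proved that every locally checkable labeling problem (LCL) on bounded-degree trees has LOCAL complexity $O(n^{1/k})$ or $\Omega(n^{1/(k-1)})$. We extend this theorem to every minor-closed class that is closed under disjoint union and omits a subdivided ladder, for example outerplanar graphs. We also strengthen its lower bound to randomized online-LOCAL, and hence to quantum algorithms. For $k\ge3$ this is new even on trees. Conversely, every gap fails on series-parallel graphs, which disproves a conjecture of Chang (2024). Together these results determine exactly which addable minor-closed classes have the gaps.

## 1. Introduction

### Setting

Graphs have maximum degree at most a constant $\Delta\ge3$, and algorithms know the number $n$ of vertices. An LCL has finitely many input and output labels, placed on vertices or half-edges, and a constraint of constant radius. We consider only LCLs that have a solution on every instance in the class at hand.

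In *randomized online-LOCAL* [1], an oblivious adversary fixes an instance and queries its vertices in some order. At each query, an algorithm of locality $T$ sees the radius-$T$ ball around the queried vertex and must give that vertex's output. The algorithm has global memory and randomness. This model simulates deterministic, randomized and quantum LOCAL, as well as SLOCAL and non-signaling distributions, with the same asymptotic locality [1].

A minor-closed class is *addable* if it is closed under disjoint union and under adding an edge between two components. The *ladder* $L_h$ consists of disjoint paths $a_1\dots a_h$ and $b_1\dots b_h$, with each $a_i$ joined to $b_i$ by a new path of $h$ edges.

### Best previous results

* On trees, Chang and Pettie [7] constructed LCLs of complexity $\Theta(n^{1/k})$. They proved that every LCL has complexity $O(\log n)$ or $n^{\Omega(1)}$.
* Chang [5] proved, decidably, that every LCL on trees has deterministic complexity $O(n^{1/k})$ or randomized LOCAL complexity $\Omega(n^{1/(k-1)})$. The case $k=2$ is due to Balliu, Brandt, Olivetti and Suomela [3].
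* Dhar et al. [11] extended this gap to randomized online-LOCAL for $k=2$, and for all $k$ on regular trees without inputs.
* On general trees, d'Amore and Lievonen [10] proved that quantum complexity $n^{o(1)}$ implies deterministic complexity $O(\log n)$. This leaves polynomial quantum speedups open.
* Chang [6] conjectured that minor-closed classes of bounded treewidth have no polynomial complexities other than $\Theta(n^{1/k})$. For pathwidth at most $k$, he proved a deterministic gap between $\log^*n$ and $n^{1/k}$. He also showed that the polynomial gaps fail for unbounded treewidth.

Other extensions stay on trees and vary the bandwidth [4], the degrees [14], or the knowledge of $n$ [2].

### New results

**Theorem 1.** Let $\mathcal G$ be a minor-closed class that is closed under disjoint union and omits some $L_h$. For every LCL $\Pi$ on $\mathcal G$ and every $k\ge2$, exactly one of the following holds.

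* **(a)** $\Pi$ is solvable in $O(n^{1/k})$ rounds of deterministic LOCAL.
* **(b)** There is $\varepsilon>0$ such that, for all $n$ and $T\ge1$, every randomized online-LOCAL algorithm of locality $T$ has success probability at most $2\exp(-\varepsilon n/T^{k-1})$ on some $n$-vertex instance. If $\mathcal G$ is addable, this instance can be taken connected.

Which case holds is decidable from $\Pi$, $k$ and the excluded minors of $\mathcal G$.

The theorem covers trees, cacti, outerplanar graphs, $K_{2,t}$-minor-free graphs and graphs of bounded circumference. Its restriction to trees and classical LOCAL algorithms gives the main theorem of [5].

**Theorem 2.** For every $k\ge2$ and $\Delta\ge k+1$ there is an LCL with the following properties.

* It is solvable in $O(n^{2/(2k-1)})$ deterministic rounds on all graphs of maximum degree $\Delta$.
* It needs locality $\Omega(n^{2/(2k-1)})$, even in randomized online-LOCAL, on the connected graphs of any addable class containing every $L_h$.

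For $k=2$ the complexity is $\Theta(n^{2/3})$, and the hard instances are series-parallel, with maximum degree 3 and pathwidth at most 4.

Since $1/k<2/(2k-1)<1/(k-1)$, this refutes both the bounded-pathwidth and the bounded-treewidth clause of [6, Conjecture 1]. The two theorems give an exact characterization.

**Corollary 3.** Fix $k\ge2$. An addable minor-closed class has the gap between $n^{1/k}$ and $n^{1/(k-1)}$, for all degree bounds, if and only if it omits some $L_h$.

**Corollary 4.** Every LCL on trees either has deterministic complexity $O(\log n)$, or has complexity $\Theta(n^{1/k})$, with the same $k$, in every model between deterministic LOCAL and randomized online-LOCAL. In particular, LCLs on trees of superlogarithmic complexity admit no asymptotic quantum speedup.

*Proof.* If $\Pi$ is not solvable in $O(\log n)$ rounds, then by [7] there is a largest $k$ for which it is solvable in $O(n^{1/k})$ rounds. Apply Theorem 1 with $k+1$. ∎

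Types, pumping and committing to labels in the middle of a path come from [7, 5]. Querying fragments before joining them is standard for online lower bounds [1, 11]. Locally checkable error proofs are used as in [3]. The new ingredients are a replacement for rake-and-compress (§3), a test that forces an online algorithm to answer consistently (§5), and the construction in §7.

## 2. Preliminaries

Throughout §§2–6, fix $\mathcal G$, $h$, $\Pi$ and $k$. Constants may depend on them.

### Normal form

We may assume that $\Pi$ has the following form. Outputs lie on half-edges and come from a finite set with an involution $a\mapsto\bar a$. The two halves of an edge must carry $a$ and $\bar a$ for some $a$. Each vertex has a constraint involving only its own input and its own half-edges.

The reduction uses an idea from [9] and does not change the graph. Let $\rho$ be the checking radius. Add an input colour $x(v)$ and an output colour $y(v)$, from a palette large enough for a distance-$(2\rho+2)$ colouring. The *view* of $v$ is its labelled tree of walks of length at most $\rho+1$. Accept a view if identifying nodes with equal pairs $(x,y)$ gives an allowed neighbourhood.

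If either $x$ or $y$ is a distance-$(2\rho+2)$ colouring, this identification gives the true neighbourhood. So each problem reduces to the other by computing one colouring. This costs $O(\log^*n)$ rounds in LOCAL [12], and $O(1)$ extra locality online, by greedy colouring.

Finally, let each half-edge output the ordered pair of views of its two ends, each with the labels on its own half of the edge. The involution swaps the pair. A vertex checks that its half-edges report one accepted view, with the correct inputs, which agrees with the truncated views reported for its neighbours. By induction on depth, the reported views are the true ones.

### Pieces and types

A *piece* is a simple graph with inputs and possibly some dangling half-edges, which count towards degrees. Each dangling half-edge is either a named *port* or a *pin* carrying a prescribed output. A solution of a piece satisfies all vertex and edge constraints and respects the pins. Let $\mathrm{Sol}(P)$ be the set of port labelings that extend to a solution of $P$. *Gluing* two ports turns them into an edge. We glue only when the result is simple.

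By the graph minor theorem, $\mathcal G$ is defined by a monadic second-order (MSO) sentence, of quantifier rank $\nu$ say. The *type* of a piece lists, for each component $C$:

1. its set of ports;
2. the rank-$\nu$ MSO theory of its underlying graph, with a constant for the vertex of each port;
3. the set $\mathrm{Sol}(C)$.

The *shape* lists only the first two items.

Types and shapes are compositional. After a disjoint union, gluing or pinning, the new type is determined by the old types, and likewise for shapes. Shapes also determine whether a gluing is simple. For the MSO theories this is the standard composition theorem [8], and for the other data it is immediate.

For a given set of ports, the number of types in which every component has a port is finite and computably bounded. The shape determines whether the underlying graph is in $\mathcal G$.

A *tube* is a piece whose ports form a left list and a right list, and in which every component has a port. Write $XX'$ for the result of gluing the right ports of $X$ to the left ports of $X'$. Put
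$$R(X)=\{(a,b):(\bar a,b)\in\mathrm{Sol}(X)\},$$
so that $R(XX')$ is the composition of the relations $R(X)$ and $R(X')$.

A tube $X$ is *repeatable* if its two lists have the same positive length (its *width*), its graph is in $\mathcal G$, and $XX$ is simple and has the type of $X$. Then every power $X^m$ has that type and lies in $\mathcal G$, and $R(X)$ is transitive.

## 3. Decomposing ladder-free graphs

In this section $H$ is a connected loopless multigraph with $m$ vertices, maximum degree at most $D$, and no $L_h$ minor. Its vertices have $O(\log n)$-bit identifiers. Write $B_j(v)$ for the ball of radius $j$ and $\partial Y$ for the set of edges leaving $Y$.

**Lemma 5.** There is a computable $b=b(h,D)\ge 1$ such that, for all $v$ and $j\ge h$, every component $C$ of $H-B_j(v)$ has $|\partial C|\le b$.

*Proof.* Let $A=B_{j-h}(v)$. Extend each edge of $\partial C$ along a geodesic towards $v$. This gives a path of $h+1$ edges from $C$ to $A$ whose interior avoids $A\cup C$. Each such path meets boundedly many others. So if $|\partial C|$ is large, many of them are pairwise disjoint.

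A connected graph of bounded degree with many terminals contains a *comb*: a path with many disjoint, possibly trivial, paths leading from it to terminals. To see this, take a minimal tree containing the terminals, suppress its non-terminal vertices of degree two, and take a longest path.

Find such a comb in $A$ for the ends of our disjoint paths, and then one in $C$ for the paths that survive. By the Erdős–Szekeres theorem, $h$ of the remaining paths meet the two combs in the same or in opposite orders. They give an $L_h$ minor. ∎

Fix an integer $t\ge1$ with $m>2t$. Call a component *small* if it has at most $t$ vertices, and *large* otherwise. Let $Z_j(v)$ be the union of $B_j(v)$ and all small components of $H-B_j(v)$. For constant $j$, this set has $O(t)$ vertices and can be computed in $O(t)$ rounds. Clearly
$$B_i(u)\subseteq B_j(v)\ \Longrightarrow\ Z_i(u)\subseteq Z_j(v).\tag{1}$$

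**Lemma 6.** Let $d(u,v)>2j+1$. If $u\in Z_j(v)$, then $Z_j(u)\subsetneq Z_j(v)$. If $u\notin Z_j(v)$ and $v\notin Z_j(u)$, the two sets are disjoint and non-adjacent.

*Proof.* Let $C_u$ be the component of $H-B_j(v)$ containing $B_j(u)$, and define $C_v$ symmetrically. The complement of $C_v$ is connected, contains $u$ and avoids $B_j(v)$, so it lies in $C_u$. Since $m>2t$, at least one of $C_u,C_v$ is large.

Under either hypothesis, $C_v$ is therefore large, and so $Z_j(u)\subseteq C_u$. In the first case $C_u\subsetneq Z_j(v)$. In the second case $C_u$ is disjoint from $Z_j(v)$. An edge between $Z_j(u)$ and $Z_j(v)$ would then have to join the two balls, which is impossible. ∎

**Lemma 7 (decomposition).** There is a computable $W=W(h,D)$, and for every $p$ a computable $c=c(h,D,p)\ge2$, with the following property. If $m>ct$, then in $O(t+\log^*n)$ rounds one can compute an edge set $F$ and a family of chains of nonempty vertex sets $Y^\sigma_1\subseteq\dots\subseteq Y^\sigma_p$ such that:

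1. $|\partial Y^\sigma_j|\le W$ for all $j$, and $Y^\sigma_{j+1}$ contains all neighbours of $Y^\sigma_j$ for $j<p$.
2. The sets $Y^\sigma_p$ are pairwise disjoint and not incident with $F$. Each has at most $ct$ vertices and diameter at most $ct$ in $H$.
3. $|F|\le cm/t$.
4. Each component of $H-F-\bigcup_\sigma Y_1^\sigma$ has at most $ct$ vertices. The edges of $F$ incident with it lie within distance $c$ of a single vertex.

It is essential that $W$ does not depend on $p$.

*Proof.* Set
$$K=(2b)^7,\qquad W=2bK,\qquad w=h+p,\qquad r=4wK.$$
Call $v$ *thick* if $|\partial Z_j(v)|>2b$ for some $j$ with $h\le j\le6r$.

**Step 1: there are $O(m/t)$ thick vertices.** By Lemma 5, a thick vertex is the centre of a ball of radius at most $6r$ whose complement has at least three large components. Greedily choose $z$ disjoint balls of this kind, where $z$ is at least a constant fraction of the number of thick vertices.

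Take a spanning tree of $H$ that contains a spanning tree of each chosen ball, and contract these balls. Each contracted ball has $O(1)$ branches in the tree. At least three of its branches therefore contain $\Omega(t)$ original vertices.

In total, at most $2(z-1)$ branches at chosen balls contain another chosen ball. Indeed, root the tree at a chosen ball. There are $z-1$ upward branches, and each downward branch containing a chosen ball can be charged to a topmost such ball. The branches containing no chosen ball are pairwise disjoint, and at least $z$ of them have $\Omega(t)$ vertices. Hence $z=O(m/t)$.

**Step 2: a cover.** Call $v$ *central* if there is no $x$ with $d(x,v)>2r+1$ and $v\in Z_r(x)$. By Lemma 6, if $Z_r(v)$ is maximal under inclusion then $v$ is central. So the sets $Z_r(v)$ with $v$ central cover $H$.

Choose a maximal set $N_0$ of central vertices with pairwise distances greater than $4r+2$. This takes $O(\log^*n)$ rounds [12]. By (1), the sets $U_v=Z_{6r}(v)$ for $v\in N_0$ cover $H$.

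Discard $v$ if $v\in U_x$ for some $x\in N_0$ with $d(x,v)>12r+1$. Let $N$ be the set that remains. By Lemma 6, the sets $U_v$ for $v\in N$ still cover $H$. Moreover, for $v,x\in N$,
$$U_v,\ U_x\text{ intersect or are adjacent}\ \Longrightarrow\ d(v,x)\le12r+1.\tag{2}$$

Let $S=\bigcup_{v\in N}\partial U_v$. A *tip* of $U_v$ is the outer end of an edge of $\partial U_v$. It is at distance $6r+1$ from $v$.

**Step 3: if $B_{8r}(u)$ contains no thick vertex, then $B_r(u)$ contains at most $K$ tips.** Such tips belong to sets $U_v$ with $d(u,v)\le7r+1$. For each such $v$, start at $u$ and move along a geodesic to $v$ in jumps of length $r+1$, until within distance $2r+1$ of $v$. At most five jumps occur.

Consider a jump from $x$. Since $v$ is central, it lies in a large component of $H-B_r(x)$. The rest of the geodesic joins the landing point to $v$ outside $B_r(x)$. So the landing point is the outer end of an edge of $\partial Z_r(x)$, and there are at most $2b$ possibilities for it.

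There are thus at most $\sum_{i=0}^5(2b)^i\le(2b)^6$ possible final points. Each determines $v$, because the vertices of $N$ are more than $4r+2$ apart. Each of these sets $U_v$ has at most $2b$ tips.

**Step 4: if $s,s'$ are tips with $d(s,s')>4w$, then $Z_w(s)\cap Z_w(s')=\emptyset$.** Otherwise, by Lemma 6 and symmetry, $s'$ lies in a small component $C$ of $H-B_w(s)$. Let $s'$ be a tip of $U_v$. We claim that $B_w(s)\subseteq B_{6r}(v)$.

* If $v\in C$, then $v\in Z_r(s)$ by (1). Centrality gives $d(v,s)\le2r+1$, which proves the claim.
* If $v\notin C$, a geodesic from $v$ to $s'$ contains some $x\in B_w(s)$. Since $d(x,s')\ge3w+1$, we get $d(v,x)\le6r-3w$, which again proves the claim.

Now (1) gives $s'\in Z_w(s)\subseteq U_v$, a contradiction.

**Step 5: the output.** Group the tips into *clusters*, the classes of the transitive closure of "distance at most $4w$". A cluster is *good* if it has at most $K$ tips and none of them is thick. This can be tested in $O(t)$ rounds. For a good cluster $\sigma$ put
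$$Y_j^\sigma=\bigcup_{s\in\sigma}Z_{h+j}(s).$$
Let $F$ consist of the edges of $S$ incident with a tip of a cluster that is not good.

Property 1 is immediate. Property 2 follows from Step 4, since every edge at a tip $s'$ lies inside $Z_w(s')$.

Suppose a tip $u$ has no thick vertex within distance $8r$. If its cluster had more than $K$ tips, then $K+1$ of them would lie within distance $4wK=r$ of $u$, contrary to Step 3. So the cluster has at most $K$ tips, lies in $B_r(u)$, and is good. Step 1 now gives property 3.

Finally, a component as in property 4 uses no edge of $S$, so it lies in some $U_v$. By (2), all edges of $S$ incident with $U_v$ lie within distance $18r+2$ of $v$. ∎

## 4. Certificates and the upper bound

Define constants recursively, starting from $D_0=\Delta$. Let $W_i=W(h,D_i)$. By Ramsey's theorem, choose $p_i$ so that every colouring of the pairs of a $p_i$-element set by types of tubes with at most $W_i$ ports on each side has a monochromatic triangle. Put $c_i=c(h,D_i,p_i)$ and $D_{i+1}=D_i^{c_i+2}$.

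We define finite sets of connected pieces, called *atoms*. The atoms of level 0 are all single vertices with inputs and at most $\Delta$ ports. A *level-$i$ piece* is a piece glued from copies of atoms of level at most $i$. For $i=0,\dots,k-2$, proceed as follows.

* Let $E_i$ be the finite set of types of repeatable level-$i$ tubes of width at most $W_i$. For $e\in E_i$, let $X_e$ be the first such tube of type $e$ in a fixed enumeration.
* For every $e\in E_i$, **choose** a vector $q_e$ with $(q_e,q_e)\in R(X_e)$, if there is one. If some $e$ has none, the process fails.
* For each component of each $X_e$ that has both left and right ports, create two atoms of level $i+1$. In one, pin its right ports according to $q_e$. In the other, pin its left ports according to $\bar q_e$.

We suppress the dependence of $X_e$ and $q_e$ on $i$. A complete sequence of choices is a *certificate* if every connected level-$(k-1)$ piece without ports whose graph lies in $\mathcal G$ has a solution. There are only finitely many sequences of choices.

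**Proposition 8.** If a certificate exists, then (a) holds.

*Proof.* Let $t=\lceil n^{1/k}\rceil$. The algorithm has phases $0,\dots,k-2$. It *cuts* edges, replacing each by two pins $a,\bar a$. It also maintains a partition of the vertices into *blocks*, each connected by uncut edges.

A block is regarded as a piece whose ports are the uncut edges leaving it. Some blocks are *finished*: they have no ports and have a solution. Let $G_i$ be the multigraph formed by the unfinished blocks and the uncut edges between them before phase $i$. It has no $L_h$ minor. We maintain three invariants.

* **(I1)** Every unfinished block has the type of a level-$i$ piece.
* **(I2)** $G_i$ has maximum degree at most $D_i$, and its components have $O(t^{k-i})$ vertices.
* **(I3)** Each block is known to a host vertex. Hosts of blocks adjacent in $G_i$ are at distance $O(1)$ in the network.

Initially the blocks are single vertices. By (I3), a round on $G_i$ costs $O(1)$ real rounds.

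In phase $i$, each component of $G_i$ with at most $c_it$ vertices is merged into one block. In every other component $H$, apply Lemma 7 with $p=p_i$.

Consider one chain. For $j<j'$, the blocks in $Y_{j'}\setminus Y_j$ form a tube with left ports $\partial Y_j$ and right ports $\partial Y_{j'}$, ordered by identifiers. These boundaries are nonempty, and every component of the tube has a port, because $H$ is connected and $Y_p\ne V(H)$.

Choose $j_1<j_2<j_3$ so that the three resulting tubes have the same type $e$. Put $X=Y_{j_2}\setminus Y_{j_1}$ and $X'=Y_{j_3}\setminus Y_{j_2}$. Since $X$, $X'$ and $XX'$ have type $e$, they are repeatable. By (I1), $e\in E_i$. Cut $\partial Y_{j_2}$, pinning $q_e$ on the inside and $\bar q_e$ on the outside.

Do this for all chains. The new blocks are the components that remain when $F$ and the cut edges are removed from $H$. The edges of $F$ are not cut: they become edges of $G_{i+1}$ or internal edges of new blocks.

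To check (I1), note that each component of $X$ or $X'$ lies in a single new block. There are three cases.

* None of its ports was cut. Then it still has the type of a level-$i$ piece.
* Some but not all were cut. Then it has the type of an atom of level $i+1$.
* All were cut. Then it is an entire new block. It has a solution because $(q_e,q_e)\in R(X_e)$, and we declare it finished.

Old blocks outside these tubes receive no new pins. So (I1) follows by compositionality.

For (I2), new blocks inside a set $Y_{j_2}$ are isolated. Every other new block has degree at most $D_{i+1}$ by property 4. Each new component has at most $1+|F|=O(t^{k-i-1})$ vertices.

For (I3), give each new block the host of one of its old blocks, choosing one incident with $F$ if possible. By property 4, adjacent new blocks have hosts at distance $O(1)$. Each new block consists of $O(t)$ old blocks, so gathering it takes $O(t)$ rounds.

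After the last phase, each component of $G_{k-1}$ has $O(t)$ blocks. It has the type of a connected level-$(k-1)$ piece without ports whose graph is in $\mathcal G$. By the certificate, it has a solution. Solve these components and the finished blocks by brute force. The solutions agree across cut edges because of the pins. The total time is $O(t+\log^*n)$. ∎

## 5. The online lower bound

**Proposition 9.** If no certificate exists, then (b) holds.

*Proof.* For each complete sequence of choices, fix a connected level-$(k-1)$ piece $Q$ that has no ports, lies in $\mathcal G$, and has no solution. Let $M\ge2$ bound every $|E_i|$ and the number of atoms in every $X_e$ and $Q$, over all partial and complete sequences.

We first defeat a deterministic algorithm of locality $T$ with an adaptive adversary. The adversary will use $O(T^{k-1})$ vertices, and its game will have only $O(1)$ outcomes.

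**Gadgets.** The adversary builds pieces without pins and queries some of their vertices. It may delete a port, and the vertex of that port is then called *loose*. A labeling is *consistent* if it agrees with the answers given, satisfies the edge constraints, and satisfies the constraints of all vertices that are not loose.

A *gadget* for an atom $A$ is such a piece with the following properties.

* **(G1)** It has the shape of $A$.
* **(G2)** Its port vertices, loose vertices and queried vertices form three sets at pairwise distance greater than $T$.
* **(G3)** The port labels of every consistent labeling lie in $\mathrm{Sol}(A)$.

An atom of level 0 is its own gadget. By (G2), gluing or deleting ports changes nothing that the algorithm has seen.

A *realization* of a level-$i$ piece $P$ is obtained by replacing each atom with a separate gadget. It has the shape of $P$. It satisfies (G2), because any path leaving a gadget passes through one of that gadget's port vertices. Each of its components satisfies (G3) for the corresponding component of $P$.

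**Round $i$, for $i=0,\dots,k-2$.** Put $\ell=T+2$ and define
$$m_i=M+2\ell M^2\sum_{j=i+1}^{k-2}m_j=O(T^{k-2-i}).$$
For every $e\in E_i$, build $m_i$ realizations of $X_e^{2\ell}$, which we call *long tubes*. In each, query the vertices carrying the right ports of the $\ell$-th copy of $X_e$. These vertices are at distance at least $\ell-1>T$ from both ends. They were port vertices of gadgets, so they are also far from all loose vertices. Thus (G2) is preserved.

Let $q^1,\dots,q^{m_i}$ be the answers on these middle half-edges, and let $R=R(X_e)$. Test whether
$$(q^j,q^{j+1})\in R\quad\text{and}\quad(q^{j+1},q^j)\in R\qquad\text{for all }j<m_i.\tag{3}$$

*Suppose (3) fails.* Concatenate the long tubes of type $e$, in increasing order if a condition of the first kind fails, and in decreasing order otherwise. The result has the shape of $X_e$, so it lies in $\mathcal G$. Between two consecutive middles lies a realization of $X_e^{2\ell}$, whose consistent labelings obey $R$. For some consecutive pair, the answers therefore cannot be extended. The adversary stops and wins.

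*Suppose (3) holds.* By transitivity, $(q^j,q^{j'})\in R$ for all $j,j'$, including $j=j'$. Choose $q_e=q^1$. We claim that any one long tube can now be converted into a gadget for any one atom arising from $e$.

Let $A$ be a component of $X_e$ with left ports $I$, whose right ports $I'$ are pinned according to $q_e$. The other case is symmetric. In the $j$-th long tube, take the component with left ports $I$ and delete its right ports. Set the other components aside.

Property (G1) holds because $X_e^{2\ell}$ has type $e$. Property (G2) holds because the two ends are far apart. For (G3), take a consistent labeling, with labels $\bar a_I$ on the ports. The first half of the long tube realizes $X_e^\ell$, which has type $e$, and it contains no newly loose vertex of this component. So $(\bar a_I,q^j_{I'})$ is feasible for the corresponding unpinned component of $X_e$.

Extend $a_I$ to a vector $a$ by using $q^j$ on the other coordinates. Since $(q^j,q^j)\in R$, and feasibility is decided separately on each component, $(a,q^j)\in R$. Transitivity gives $(a,q_e)\in R$. Hence $\bar a_I\in\mathrm{Sol}(A)$, proving the claim.

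**End of the game.** If all tests pass, the vectors $q_e$ form a complete sequence of choices. The adversary realizes the corresponding piece $Q$. This realization has no consistent labeling, so the adversary wins.

The numbers $m_i$ provide enough gadgets for all later rounds and for $Q$. By induction, a long tube of round $i$ has $O(T^{i+1})$ vertices. So the game uses at most $n_0=O(T^{k-1})$ vertices.

When the game stops, delete all remaining ports. This affects none of the constraints used to show that the algorithm has lost. Every component lies in $\mathcal G$.

Every component also has a loose vertex. For components of tubes, this is because they had ports. The piece $Q$ contains an atom of positive level, since otherwise it would be an unsolvable instance of $\Pi$. The gadget for that atom has a loose vertex.

**Removing adaptivity.** The *outcome* of the game consists of the vectors $q_e$ chosen and, if a test failed, its round, type and direction. The number of outcomes is at most a constant $J\ge2$ independent of $T$. Assign identifiers in order of creation and use gadgets in a fixed order. Then the outcome determines the graph and the query sequence.

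The oblivious adversary picks $\lfloor n/(2n_0)\rfloor$ outcomes independently and uniformly. It presents their graphs and queries one after another, on disjoint vertex sets. It queries all other vertices at the end.

At least $n/2$ vertices are left over, and they remain isolated. If $\mathcal G$ is addable, arrange them in a path instead, and join a loose vertex of each component to its own vertex of the path. This respects the degree bound and changes no view seen during the games.

Fix the algorithm's random bits and condition on the earlier picks. The adaptive game against the algorithm in its current state has one definite outcome. With probability at least $1/J$, the next pick equals this outcome, and the algorithm fails. So its success probability is at most
$$(1-1/J)^{\lfloor n/(2n_0)\rfloor}\le2\exp(-\varepsilon n/T^{k-1}).$$
Averaging gives a single instance and query order with this bound. ∎

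## 6. Decidability

Propositions 8 and 9 give the dichotomy, since (a) and (b) are incompatible. It remains to decide whether a certificate exists.

A suitable $h$ can be found by search. Since $L_h$ is planar, the graphs in $\mathcal G$ have computably bounded treewidth [13]. Encode pieces as labelled graphs, subdividing edges to hold the half-edge labels. The following properties are MSO-definable: being glued from copies of finitely many given atoms, having a given type, lying in $\mathcal G$, and having no solution.

MSO satisfiability over finite graphs of bounded treewidth is decidable [8]. Given the earlier choices, we can therefore find which types of level-$i$ tubes occur, find their first representatives by search, and test these for repeatability. This computes $E_i$. We can test the final condition in the same way. Trying all sequences of choices completes the proof of Theorem 1. ∎

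## 7. Proof of Theorem 2

Nested paths can keep two vertices at distance $d$ using about $d^2$ vertices. We chain $d$ such structures and attach a path of length $d^2$ to each. This gives distance $d^2$ with $O(d^3)$ vertices. The LCL below makes this trade-off optimal.

### The problem for $k=2$

The input gives each edge a direction and a kind: *spine*, *rung* or *tail*. An edge whose two halves disagree has no kind. Each vertex has an input bit and a declared role. A vertex is *regular* if its edges, and the declared role of its spine successor, are exactly as in the table.

| Role | Incoming edges | Outgoing edges | Spine successor |
|---|---|---|---|
| gate | at most one spine | spine, tail | opener or turn |
| opener | spine | spine, rung | opener or turn |
| turn | spine | spine | closer or gate |
| closer | spine, rung | spine | closer or gate |
| rung vertex | rung | rung | – |
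| tail vertex | tail | tail | – |

All other vertices are *exits*. From now on, role names refer only to regular vertices. A *source* is a gate with no incoming edge.

A *rung* is a maximal directed trail of rung edges whose inner vertices are rung vertices. *Tails* are defined in the same way. Distinct rungs are edge-disjoint, as are distinct tails. The tail of a gate ends at an exit.

The output has three parts.

**Colours.** Each rung has a colour in $\{0,1,2,3\}$, written on all its edges. An opener or closer has the colour of its rung, and gates have colour 0. A rung, opener or closer is *active* if its colour is nonzero.

Each gate and each active opener launches a *probe* along its outgoing spine edge. The probe follows the spine. On entering an active opener, it follows that opener's rung to the end and then resumes on the spine. It *stops* when it enters a gate or an active closer by a spine edge. Its *value* is the colour of that vertex. It is *lost* if it enters an exit.

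A probe's next edge is determined locally by its current edge. Each edge has at most one predecessor under this rule, and a launching edge has none. So probes are finite and pairwise edge-disjoint.

**Claims.** An edge may carry a claim in $\{0,1,2,3\}$. This is allowed only if a probe on that edge would stop at its head with that value, or would continue onto an edge with the same claim. A gate or active opener is *certified* if its outgoing spine edge has a claim different from the vertex's own colour.

**Bits.** Each vertex outputs a bit or $\bot$. An exit outputs its input bit. A regular vertex may output a bit only if it is certified or has an out-neighbour that outputs the same bit. Every source must output a bit.

All these conditions are locally checkable.

Call a gate *sound* if its probe stops at a gate. Call an active opener *sound* if its probe stops at the end of its own rung. A claim on a launching edge must be the true value of the probe. So a vertex cannot be certified if it is sound or if its probe is lost.

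### Lower bound

Take a spine consisting of $d\ge2$ repetitions of
$$\text{gate},\quad d\text{ openers},\quad\text{turn},\quad d\text{ closers},$$
followed by a final vertex declared to be a gate. In each repetition, join the $i$-th opener to the $(d+1-i)$-th closer by a rung of $d$ edges. Give each of the first $d$ gates a tail of $d^2$ edges.

The exits are the final vertex and the ends of the tails. Give all of them the same uniformly random input bit $\beta$, and give the other vertices input bit 0.

The rungs in each repetition are nested. So, whatever colours are chosen, all active openers and gates are sound, except for the last gate, whose probe is lost. No vertex can be certified. Since the graph has no directed cycle, the source must output $\beta$.

Every exit is at undirected distance at least $d^2$ from the source. If $T<d^2$ and the source is queried first, the algorithm fails with probability at least $1/2$. The graph has $O(d^3)$ vertices, and it can be padded by lengthening a tail. This gives the bound $\Omega(n^{2/3})$.

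The graph is built from single vertices and minors of $L_{d+1}$ by adding bridges. So it is series-parallel and belongs to every addable class containing all ladders. To see that its pathwidth is at most 4, sweep each tail, and then sweep its repetition from the outermost rung inwards. A bag needs only the next gate, one opener, one closer and two further vertices.

### Upper bound

Consider an arbitrary instance, with edge set $E$, so that $|E|=O(n)$. Make exactly the rungs of at most $\sqrt n$ edges active. Then the whole graph has only $O(\sqrt n)$ inactive openers and closers. By the successor rules, a probe passes through at most one turn or one active rung. So every probe has length $O(\sqrt n)$.

Two distinct active rungs *conflict* if the probe launched at the start of one stops at the end of the other. Probes are edge-disjoint, so the conflict graph has maximum degree 2. Colour it properly with $\{1,2,3\}$ in $O(\sqrt n\log^*n)$ rounds [12]. Write the true value as a claim along every probe that stops.

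Call exits and certified vertices *targets*. Every unsound gate or active opener is now either certified or has a lost probe. In both cases it has a directed path of length $O(\sqrt n)$ to a target.

**Lemma 10.** Every source has a directed path of length $O(n^{2/3})$ to a target.

*Proof.* Define the *cost* of a directed walk as the number of its steps that do not enter an inactive opener or closer. Shortening a walk to a path does not increase its cost. The length of a path exceeds its cost by $O(\sqrt n)$. So it suffices to bound the cost of a walk.

For a gate $g$, let $V_g$ be the total length of the rungs leaving the maximal run of openers after $g$. Put $s=\lfloor\sqrt{V_g}\rfloor+1$. We claim that one of the following holds:

* (i) a target is reachable from $g$ at cost $O(\sqrt n)$;
* (ii) the probe of $g$ stops at a gate $g'$, and $g'$ is reachable from $g$ at cost at most $3s$.

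Let $a_0=g$. Let $a_1,\dots,a_z$ be the first $s$ active openers of the run, or all of them if there are fewer. The spine reaches $a_i$ at cost $i$. If some $a_i$ is unsound, then (i) holds.

Otherwise, let $b_i$ be the vertex where the probe of $a_i$ stops. Then $b_0=g'$ is a gate, and for $i\ge1$ the vertex $b_i$ is the end of the rung of $a_i$. The probe of $a_{i-1}$ follows that rung, so the spine leads from $b_i$ to $b_{i-1}$ at cost 1.

If $z=s$, one of these rungs has length at most $V_g/s\le s$. Using it, we reach $g'$ at cost at most $3s$. If $z<s$, the probe of $a_z$ passes through a turn and reaches $b_z$ at cost 2. We then reach $g'$ at cost $2z+2\le2s$. This proves the claim.

Start at a source and apply the claim to successive gates, stopping when (i) occurs or $p=\lceil n^{1/3}\rceil$ gates have been visited. These gates are distinct: the map $g\mapsto g'$ is injective, and no probe stops at a source. Their runs of openers are disjoint, so $\sum_gV_g\le|E|$. By Cauchy–Schwarz, each of them is reached at cost at most
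$$3\sum_g\bigl(\sqrt{V_g}+1\bigr)\le3\sqrt{p|E|}+3p=O(n^{2/3}).$$
If (i) occurs, we are done. Otherwise one of the $p$ gates has a tail of length at most $|E|/p=O(n^{2/3})$, and this tail ends at an exit. ∎

Certified vertices output 0. Every non-target vertex looks for a target within the directed distance given by Lemma 10. It copies the bit of the nearest one, breaking ties by identifier, and outputs $\bot$ if there is none. The next vertex on a shortest path selects the same target, so the output is valid. The algorithm takes $O(n^{2/3})$ rounds and uses $n$ only as an upper bound on the size.

### All $k$

We turn a problem $\Pi$ of complexity $\Theta(n^{1/\alpha})$, as above, into a problem $\Pi^+$ of complexity $\Theta(n^{1/(\alpha+1)})$. The construction follows the idea of the hierarchy in [7].

The new input marks and directs some *auxiliary* edges and gives each vertex a new bit. A *base* vertex has exactly one auxiliary edge, which is outgoing. A *relay* has exactly two, one incoming and one outgoing. The constraints are as follows.

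* A vertex that is neither a base vertex nor a relay outputs its new input bit.
* A base vertex or relay outputs $\bot$, or the bit output by its auxiliary out-neighbour.
* The base vertices that output $\bot$ must solve $\Pi$ on the subgraph they induce.

For the upper bound, each base vertex and relay follows auxiliary edges for up to $t=\lceil n^{1/(\alpha+1)}\rceil$ steps. If it reaches a vertex that is neither a base vertex nor a relay, it copies that vertex's bit. Otherwise it outputs $\bot$. Each base vertex with output $\bot$ is followed by $t$ relays of its own, so there are at most $n/t$ such vertices. Solving $\Pi$ on them takes $O((n/t)^{1/\alpha})=O(t)$ rounds.

For the lower bound, suppose $\Pi$ has a random instance with $O(T^\alpha)$ vertices on which every algorithm of locality $T$ fails with probability at least $\delta$, whatever size it is told. Attach to every vertex an outgoing auxiliary path of at least $T+1$ edges. Put a fresh random bit at the far ends. Query the original vertices first, in the hard order.

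The answers to these queries are independent of the fresh bit. With probability at least $\delta$, they do not consist of $\bot$ everywhere together with a solution of $\Pi$. In that event, either $\Pi$ is violated, or some original vertex has output a bit, which is wrong with probability $1/2$. So $\Pi^+$ has a random instance with $O(T^{\alpha+1})$ vertices and failure probability at least $\delta/2$.

Attaching paths preserves membership in an addable class and raises the maximum degree by one. Starting from $\alpha=3/2$ and applying this step $k-2$ times gives $\alpha=k-\tfrac12$ and maximum degree $k+1$. This proves Theorem 2. ∎
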